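\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Monotonic simplification of arc-presentations.\\
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\torus{{\mathbb T}^2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle
\begin{abstract}
I.\,Dynnikov proved that a rectangular diagram of a link can be decomposed
into trivial and prime pieces by elementary moves that never increase its
complexity. We give a short proof of the whole theorem. The splitting sphere,
the factorizing sphere and the spanning disk are presented by rectangles on a
torus, as in the work of Dynnikov and M.\,Prasolov, and all three are
simplified by one operation, which interchanges two adjacent bands of the
torus. The proof needs neither winding vertices nor contact topology.
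\end{abstract}

\tableofcontents

\section*{Introduction}
The \emph{decomposition problem} asks to express a given link through prime
links and unknots by means of connected sums and distant unions. It contains
the problem of recognizing the unknot. Dynnikov~\cite{dyn} discovered that, for
a suitable kind of diagrams, it can be solved without ever making the diagram
more complicated.

A \emph{rectangular diagram} is a link diagram made of horizontal and vertical
edges, no two on one line, in which vertical edges always pass over horizontal
ones. Its \emph{complexity} $c(D)$ is the number of vertical edges, and it is
\emph{trivial} if $c(D)=2$. The elementary moves, recalled
in~\ref{diagrams}, are cyclic permutations and exchanges, which preserve
$c(D)$, and stabilizations and destabilizations, which raise and lower it by
one. A vertical line that misses $D$ and has edges on both sides presents $D$
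as a \emph{distant union}. A rectangle whose boundary meets $D$ twice presents
$D$ as the \emph{connected sum} of the diagrams obtained by closing up the
inner and outer parts with simple paths.

\begin{theorem}[Dynnikov]\label{main}
By cyclic permutations, exchanges and destabilizations, every rectangular
diagram can be turned into one that is built, by distant unions and connected
sums, from trivial diagrams and diagrams of non-trivial prime non-split links.
\end{theorem}

The proof in~\cite{dyn} develops the foliation technique of
D.\,Bennequin~\cite{ben}, J.\,Birman and W.\,Menasco~\cite{bm4,bm5}, and
P.\,Cromwell~\cite{crom}. It distinguishes eight patterns of a foliation on a
disk or a sphere. Most of the work is caused by two things: a spanning disk may
wind many times around a vertex of the knot, and a factorizing sphere may be a
long tube pierced by the link at both ends. M.\,Lackenby~\cite{lack} made the
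method quantitative. Dynnikov and Prasolov~\cite{dp13} gave another proof for
the unknot. It combines their much more general theorem on Legendrian
destabilizations with the Eliashberg--Fraser classification of Legendrian
unknots, or with Erlandsson's theorem that such unknots have negative
Thurston--Bennequin number. See~\cite{hk} for recent results along those lines.

We use the rectangular diagrams of surfaces introduced by Dynnikov and Prasolov
in~\cite{dp17}. The proof becomes short for the following reasons.
\begin{enumerate}
\item Interior vertices of such a surface have even valence, and the two
coordinates play the same r\^ole. So one move, the removal of a two-valent
vertex, is enough, and it visibly changes the link by exchanges.
\item Winding disks never appear. We first simplify the diagrams of the unknot
that satisfy a certain inequality. Applying this to a stabilized diagram then
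shows that the inequality always holds.
\item The one fact needed about the long tube follows from the same move by an
induction of a few lines.
\end{enumerate}

Several ingredients are borrowed. A remark in~\cite{dyn} says, without details,
that a proof symmetric in the two coordinates is possible. Our move is
essentially an exchange move followed by a wrinkle reduction in the sense
of~\cite{dp21}; compare also the generalized wrinkle reductions of~\cite{cd}.
Lemma~\ref{exist} is a version of the representability theorem of~\cite{dp17},
which we prove directly in the cases needed. The Euler characteristic count
goes back to~\cite{ben,bm4}, and the outermost disk in Lemma~\ref{good} is
modelled on the terminal disks of~\cite{dyn}. Lemma~\ref{tube} corresponds to
a claim in Case~5 of~\cite{dyn}. The idea of moving a puncture out of the way
is used for braids in~\cite{erratum}. That a bound on the framing helps with
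the unknot is known from~\cite{dp13,dp17}; here the bound comes out of the
proof.

No result of these papers is assumed. Besides basic three-dimensional topology,
we use two classical facts~\cite{schubert,hash}: the unknot has no non-trivial
summand, and every non-trivial non-split link is a finite connected sum of
prime links.

\section{Preliminaries}
\subsection{Rectangular diagrams and arc-presentations}\label{diagrams}
Write $S^3$ as the join $S^1_\varphi*S^1_\theta$, with coordinates
$(\varphi,\tau,\theta)$, $\tau\in[0,1]$. The circle $S^1_\varphi=\{\tau=0\}$ is
the \emph{binding}. The disks $\theta=t$ bounded by it are the \emph{pages},
and their centres form $S^1_\theta$. We think of $t$ as time. By $[x,y]$ we
denote the arc of a circle running from $x$ to $y$ in the positive direction.
For a closed arc $I$, the complementary closed arc is $I^c$.

On the torus $\torus=S^1_\varphi\times S^1_\theta$, we call $\{s\}\times S^1$
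the \emph{column} $s$ and $S^1\times\{t\}$ the \emph{row} $t$. Both are
\emph{lines}. For a point $p=(s,t)$, let $\widehat p$ be the radius of the page
$t$ that ends at $s$.

We record a rectangular diagram as the finite set $D\subset\torus$ of the ends
of its edges. Every line contains two points of $D$ or none, and in the first
case it is a \emph{line of} $D$. The corresponding \emph{arc-presentation} is
the link $\widehat D=\bigcup_{p\in D}\widehat p$. It has a \emph{vertex} on the
binding for each column of $D$, and an \emph{arc} in a page for each row. The
shape of an arc within its page is immaterial. The planar diagram is recovered
by cutting the torus into a square, and it presents the same link~\cite{crom}.
A \emph{cyclic permutation} only changes the place of the cut. So we ignore
these moves, and we slide lines freely as long as their cyclic order is kept.

Two rows of $D$ \emph{commute} if their pairs of points project to disjoint
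non-interleaved pairs in $S^1_\varphi$; similarly for columns. An
\emph{exchange} interchanges two neighbouring commuting lines. If two
neighbouring rows and two neighbouring columns of $D$ have exactly three of
their four intersection points in $D$, a \emph{destabilization} replaces these
three by the fourth. Its inverse is a \emph{stabilization}.

Suppose that $D$ is a non-trivial diagram of a knot and some column joins two
neighbouring rows. This column commutes with all columns except the two others
that meet those rows. Move it next to one of the two and destabilize. Thus
\begin{equation}\label{contract}
\parbox{0.8\textwidth}{deleting such a column and merging its two rows amounts
to several exchanges and one destabilization.}
\end{equation}

The \emph{transposition} $(\varphi,\tau,\theta)\mapsto(\theta,1-\tau,\varphi)$
interchanges rows and columns. Whatever we prove for rows holds for columns as
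well.

\subsection{Tilings}
A \emph{rectangle} is a set $I\times J\subset\torus$, where each of $I,J$ is a
closed arc with two distinct ends. A \emph{tiling} is a finite set $\Pi$ of
rectangles with the following property (cf.~\cite{dp17}):
\begin{itemize}
\item[(T)] if a corner of one rectangle belongs to another rectangle, then it
is a corner of both, and they occupy opposite quadrants at this point.
\end{itemize}
Let $d_I(s)$ be the distance along $I$ from $s$ to the nearer end. The
\emph{tile} of $I\times J$ is the closure in $S^3$ of the graph of
$$\tau=\frac{d_I(\varphi)}{d_I(\varphi)+d_J(\theta)}$$
over the interior of $I\times J$. It is a quadrilateral whose sides are the
segments $\widehat p$ for the four corners $p$. This construction commutes with
transposition.

The tiles of a tiling meet only in common sides and vertices. Indeed, suppose
that the interiors of two rectangles $I\times J$ and $I'\times J'$ meet. Up to
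symmetry, an end of $I'$ is interior to $I$. By (T) no end of $J'$ lies in $J$,
so $J\subset\operatorname{int}J'$, and by (T) again
$I'\subset\operatorname{int}I$. Hence $d_{I'}<d_I$ and $d_{J'}>d_J$ on the
common part, and the graphs are disjoint.

We call $\Pi$ a \emph{tiled sphere} or a \emph{tiled disk} if the union
$\widehat\Pi$ of its tiles is a sphere or a disk. The edges of $\widehat\Pi$
correspond to the corners of the rectangles. Its vertices correspond to the
lines through the corners, which are the \emph{lines of} $\Pi$. The boundary of
a tiled disk is presented by the diagram $\partial\Pi$ formed by the corners
that belong to only one rectangle.

The \emph{valence} $k(v)$ of a vertex is the number of tiles containing it. By
(T), successive rectangles along a line lie on alternate sides of it.
Therefore \emph{every interior vertex has even valence}.

A tiled sphere $\Pi$ is \emph{transverse} to a diagram $D$ if they have no
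common line and no rectangle contains both points of a line of $D$. The points
of $\widehat D\cap\widehat\Pi$ then correspond to the pairs $(p,R)$ with
$R\in\Pi$ and $p\in D\cap R$. We call them \emph{punctures}.

\subsection{Flat models}\label{flat}
The \emph{leaves} of a surface are the components of its intersections with
the pages. For a tiled sphere they are as follows. A rectangle $I\times J$
gives, at each time $t\in\operatorname{int}J$, an arc that joins the ends of
$I$ and separates $I$ from the centre of the page. A row of $\Pi$ gives a star,
with one ray for each corner in that row.

More generally, let $L$ be an arc-presentation and $M$ a sphere that misses its
vertices. Suppose that the finitely many points of $M\cap S^1_\varphi$ emit one
leaf each in every page. Suppose also that all leaves are arcs, except for
finitely many stars (saddles, possibly multiple) in pages free of $L$, and that
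no arc of $L$ crosses a leaf twice. Regard the pages as round disks and replace
every leaf, and every arc of $L$, by the convex hull of its ends. We call the
result the \emph{flat model} of $(L,M)$.

The pair $(L,M)$ is isotopic to its flat model. To see this, press $M$ onto the
page near each star, so that the star becomes a disk. Each page is now carried
to its flat version by a homeomorphism fixed on the binding. Since the figure
cuts the page into disks, Alexander's trick allows us to choose these
homeomorphisms continuously in $t$ and to deform them to the identity.

\section{Proof of the main result}
A sphere is \emph{splitting} for a link if it misses the link and has
components of it on both sides. A sphere is \emph{factorizing} for a non-split
link if it meets the link transversely in two points and both resulting
summands are non-trivial. We deduce Theorem~\ref{main} from three statements.

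\begin{prop}\label{unknot}
Every diagram of the unknot can be made trivial by exchanges and
destabilizations.
\end{prop}

\begin{prop}\label{split}
Every diagram of a split link can be made a distant union by exchanges.
\end{prop}

\begin{prop}\label{comp}
Let a factorizing sphere cut the non-split link $\widehat D$ into summands
$L_1,L_2$. Then, after some exchanges, a vertical line meets the planar diagram
twice and cuts it into diagrams of $L_1$ and $L_2$.
\end{prop}

The plan is as follows. In~\ref{surfaces} we tile the relevant surface.
In~\ref{move} we describe a move that removes two tiles, and in~\ref{patterns}
we look for places where it applies. The proofs are completed in~\ref{simplify}
and~\ref{complete}.

\subsection{Characteristic spheres}\label{surfaces}
Let $L=\widehat D$. In this subsection its arcs are smooth, and $\varphi$ is
constant on them near their ends. A smooth sphere $M$ is \emph{characteristic}
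for $L$ in any of three cases:
\begin{itemize}
\item[(a)] $M$ is splitting;
\item[(b)] $L$ is non-split and $M$ is factorizing;
\item[(c)] $L$ is a knot lying on $M$, the sphere coincides with a disk
$\varphi=\mathrm{const}$ near each vertex of $L$, and on each arc of $L$ it has
at most one tangency with the page, which is a non-degenerate saddle.
\end{itemize}

\begin{lemma}\label{exist}
In case\/ {\rm(a)} there is a splitting tiled sphere transverse to $D$. In
case\/ {\rm(b)} there is a factorizing tiled sphere transverse to $D$ that
gives the same summands as $M$. In case\/ {\rm(c)} there is a tiled disk with
boundary $D$.
\end{lemma}

\begin{proof}
Put $M$ in general position: it meets the binding in finitely many points, near
which it is a disk $\varphi=\mathrm{const}$, and its tangencies with pages are
non-degenerate and occur at distinct times. Apart from what is prescribed
in~(c), it misses the vertices of $L$ and is not tangent to the pages
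containing arcs of $L$. Among such characteristic spheres (with the given
summands, in case~(b)) choose one with the fewest saddles.

\smallskip\noindent\emph{Step 1: no leaf contains a closed curve.}
Surgery on $M$ along a disk in a page free of $L$ gives two spheres, one of
which is again characteristic. This is clear in cases (a) and~(c). In case~(b)
one of the two misses $L$, by parity. It bounds a ball missing $L$, so the
other is isotopic to $M$ relative to $L$.

Suppose that two separatrices of a saddle $x$ form a loop, bounding a disk $d$
in the page. Then $x\notin L$, so this page is free of $L$. If the other two
separatrices enter $d$, they form a smaller loop, which we take instead. Now
the interior of $d$ meets $M$ in circles only. Perform surgery along these,
innermost first, and then along a closed leaf running next to the loop, each
time keeping a characteristic sphere. No saddles are created. The saddle $x$ is
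either discarded, or cancels with the extremum on the last cap when that cap is
tilted. This contradicts the choice of $M$.

So there are no loops, and the union of the closed leaves and the extrema is
both open and closed in $M$. It is therefore empty, because $M$ meets the
binding. (In case~(b), a ball missing the binding could contain only a piece of
one arc of $L$. That arc lies on an unknot, so the summand would be trivial.)
Thus every leaf is an arc or a cross with four ends on the binding.

In case~(b) it follows that no arc of $L$ crosses a leaf twice. Otherwise the
two would bound a bigon in the page with interior disjoint from $L\cup M$. One
summand would then have a component bounding a disk in the complement of the
other components, and so would be trivial or split.

\smallskip\noindent\emph{Step 2: the rectangles.}
Choose a closed curve $z$ that crosses each page once, at a point $z(t)$, and
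passes through every saddle and through a point of every arc of $L$. In cases
(a) and~(b) take the latter points off $M$. We may assume that $z$ meets $M$,
and does so transversely.

The leaves missing $z$ are arcs, and they form finitely many maximal continuous
families. To each family assign $I\times J$, where $J$ is the closure of its
time interval and $I$ is the arc of the binding that its leaves separate
from~$z$.

When $z(t)$ crosses an arc leaf, $I$ is replaced by $I^c$. Just before and just
after $z(t)$ passes through a saddle, it lies between the two arcs involved. So,
if the ends of the cross are $s_1,s_2,s_3,s_4$ in a suitable cyclic numbering,
then $[s_1,s_2]$ and $[s_3,s_4]$ are replaced by $[s_2,s_3]$ and $[s_4,s_1]$.
In both situations $I$ changes sides at each end $s$ of the leaf. This happens
at $s$ an even number of times. The number is not zero, since otherwise one
family would fill $M$. Hence every $J$ has two distinct ends.

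The corners of our rectangles are thus the points $(s,t)$ such that the leaf
through $z(t)$ ends at $s$. Each is a corner of two rectangles, which occupy
opposite quadrants. Let such a point lie in $I\times J$. Then
$t\notin\operatorname{int}J$, as distinct leaves are disjoint. So
$t\in\partial J$, and $I$ joins consecutive ends of the leaf through $z(t)$,
whence $s\in\partial I$. This proves~(T).

The resulting tiling $\Pi$ has leaves with the same ends as those of $M$.
By~\ref{flat}, $\widehat\Pi$ is a sphere. In case~(c) all points of $D$ are
corners, so $\widehat D$ is a simple closed edge path on this sphere and bounds
a tiled disk. In cases (a) and~(b), $\Pi$ and $D$ have no common line. No
rectangle contains both points of a row of $D$, since the arc of $L$, which
passes through $z(t)$, would then cross a leaf twice. So
$(\widehat D,\widehat\Pi)$ and $(L,M)$ have the same flat model and are
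isotopic. Finally, the bigon argument of Step~1, applied to the transpose of
$(\widehat D,\widehat\Pi)$, shows that no rectangle contains both points of a
column of $D$.
\end{proof}

To see when case~(c) occurs, let $L=\widehat D$ be a knot. Thicken each arc to
a narrow strip inside its page, so that successive strips share a short
interval of the binding. We obtain a ribbon $B$, which is an annulus or a
M\"obius band. Let $\mu(D)$ be its number of half-twists, that is, the linking
number of $L$ with $\partial B$ oriented along $L$.

\begin{lemma}\label{twist}
{\rm(i)} The number $\mu$ vanishes for the trivial diagram and is preserved by
exchanges. A stabilization changes it by $\pm1$, and either sign can be
achieved.

{\rm(ii)} If $D$ presents the unknot and $|\mu(D)|\leqslant c(D)$, then $D$
bounds a tiled disk.
\end{lemma}

\begin{proof}
(i) For two arcs in opposite pages the ribbon is planar. An exchange of rows
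rotates one strip past another. For an exchange of columns, note that the folds
of $B$ at the two vertices lie in disjoint dihedral angles. Push them off the
binding into these angles, slide them past each other, and push them back. In
both cases $B$ changes by an isotopy.

A stabilization splits a vertex in two and joins the halves by a small
semicircle in a new page. After reparametrizing $\theta$, we may take local
Cartesian coordinates in which the binding is the $z$-axis, the two old arcs
run along the two halves of the $x$-axis, and the new page is $\{x=0,\ y>0\}$.
The direction across the ribbon is perpendicular to the $x$-axis throughout,
and makes half a turn about it along the semicircle. So one half-twist is
added. The mirror image in the plane $z=0$ is also a stabilization, and adds
the opposite half-twist.

(ii) Rotate each arc slightly about the binding in both directions, and add
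small disks $\varphi=\mathrm{const}$ at the vertices. This gives a band with
core $L$ that is perpendicular to $B$, and hence has $\mu(D)$ half-twists. It
is transverse to the pages along the arcs. There are $c(D)$ arcs, so we can
cancel the twisting by inserting half a turn of a helicoid in $|\mu(D)|$
distinct arcs. Each insertion creates one saddle. An untwisted annulus with
unknotted core lies on a sphere, and Lemma~\ref{exist}(c) applies.
\end{proof}

\subsection{The collapse of a two-valent vertex}\label{move}
Let $\Pi$ be either a tiled sphere transverse to $D$, where $D$ may be empty,
or a tiled disk with $\partial\Pi=D$. By \emph{marks} we mean the corners of
$\Pi$ and the points of $D$. Let a row $v$ be an interior vertex of valence
two. Its rectangles are
$$P=[s_1,s_2]\times[a,v],\qquad Q=[s_2,s_1]\times[v,b].$$
If $a=b$, their tiles form a sphere and $\Pi=\{P,Q\}$. Otherwise $a,v,b$ follow
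in this cyclic order, by~(T), and the two tiles form a disk bounded by the edge
cycle $a\,s_1\,b\,s_2$. In particular,
\begin{equation}\label{adjacent}
\parbox{0.8\textwidth}{in a tiled sphere with more than two tiles, no two
two-valent vertices are adjacent,}
\end{equation}
since each $s_i$ is then adjacent to three distinct vertices $a,v,b$.

Assume that $a\ne b$ and, for a sphere, that $P$ and $Q$ have no punctures.
Then $P$ and $Q$ contain no marks besides their corners. In other words,
\begin{equation}\label{sides}
\parbox{0.8\textwidth}{apart from these corners, the marks in the rows $[a,v]$
lie in the columns $(s_2,s_1)$, and the marks in the rows $[v,b]$ lie in the
columns $(s_1,s_2)$.}
\end{equation}
The \emph{collapse} of $v$ deletes $P$, $Q$ and the row $v$, and moves every
other mark $(s,t)$ to $(s,f(t))$, where
$$f(t)=\begin{cases}t+(b-v),&t\in[a,v),\\ t-(v-a),&t\in(v,b],\\
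t,&t\notin[a,b].\end{cases}$$
So two bands are interchanged, and the rows $a,b$ merge into the row
$e=f(a)=f(b)$; see Fig.~\ref{fig}. The only marks that merge are $(s_i,a)$ and
$(s_i,b)$, for $i=1,2$.

\begin{figure}[ht]
\caption{The collapse. The other marks between $a$ and $b$ lie in $X$ and $Y$}
\label{fig}\vskip12pt
\centerline{\begin{picture}(340,90)
\put(20,15){\framebox(60,35){$P$}}
\put(80,50){\framebox(60,35){$Q$}}
\put(80,15){\makebox(60,35){$X$}}
\put(20,50){\makebox(60,35){$Y$}}
\put(8,12){$a$}\put(8,47){$v$}\put(8,82){$b$}
\put(16,2){$s_1$}\put(76,2){$s_2$}\put(136,2){$s_1$}
\put(160,47){$\longrightarrow$}
\put(210,50){\line(1,0){120}}
\put(210,50){\circle*{3}}\put(270,50){\circle*{3}}\put(330,50){\circle*{3}}
\put(210,15){\makebox(60,35){$Y$}}
\put(270,50){\makebox(60,35){$X$}}
\put(198,47){$e$}
\put(206,2){$s_1$}\put(266,2){$s_2$}\put(326,2){$s_1$}
\end{picture}}
\end{figure}

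\begin{lemma}\label{collapse}
The collapse takes $\Pi\setminus\{P,Q\}$ to a tiling $\Pi'$.
\begin{itemize}
\item[\rm(i)] If $\Pi$ is a sphere, then $\Pi'$ is a sphere transverse to the
image $D'$ of $D$. The diagram $D'$ is obtained from $D$ by exchanges, and
$(\widehat{D'},\widehat{\Pi'})$ is isotopic to $(\widehat D,\widehat\Pi)$.
\item[\rm(ii)] If $\Pi$ is a disk and $a$ or $b$ is an interior vertex, then
$\Pi'$ is a disk, and $\partial\Pi'$ is obtained from $D$ by exchanges.
\item[\rm(iii)] If $\Pi$ is a disk and exactly one of the paths $a\,s_1\,b$,
$a\,s_2\,b$ lies in its boundary, then $\Pi'$ is a disk, and $\partial\Pi'$ is
obtained from $D$ by exchanges and one destabilization.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The rectangles.} Let $R=I\times[t,t']$ be different from $P$ and $Q$. We
check that its corners survive, and that the new marks in
$R'=I\times[f(t),f(t')]$ are exactly the images of the marks in $R$.

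If $s_1$ or $s_2$ is interior to $I$, then $[t,t']$ contains none of $a,v,b$,
by~(T). So $f$ translates $[t,t']$ and sends no other row into its image.
Otherwise $I$ lies in $[s_1,s_2]$ or in $[s_2,s_1]$; by symmetry, assume the
former. In the band $[s_1,s_2]\times S^1$, the only marks with rows in $[a,v]$
are the corners of $P$. None of them is a corner of $R$, since the opposite
quadrants are outside the band. Two of them are deleted, and two are merged
with the marks $(s_i,b)$. Outside $[a,v]$, the map $f$ is injective and
preserves the cyclic order. This proves the claim.

So (T) needs checking only at the points $(s_i,e)$. The quadrant of $P$ at
$(s_i,a)$ is opposite to that of $Q$ at $(s_i,b)$. Hence the same is true for
the other rectangles at these corners, and (T) holds.

\emph{The surface.} Fill the disk $a\,s_1\,b\,s_2$ by arcs joining the path
$s_1\,a\,s_2$ to the path $s_1\,b\,s_2$. In cases (i) and~(ii), the complex
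$\widehat{\Pi'}$ is obtained by contracting these arcs. None of them has both
ends on the boundary of $\widehat\Pi$, so the topological type is unchanged. In
case~(iii), let $a\,s_2\,b$ be the boundary path, and first cut off the
triangle $a\,s_2\,b$. One of the remaining arcs now lies in the boundary, and
the others have at most one end on it. Contracting them gives a disk again.

\emph{The diagram.} By~(\ref{sides}), every row of $D$ in $[a,v)$ commutes with
every row of $D$ in $(v,b]$, except possibly for the pair $a,b$. In cases (i)
and~(ii) at most one of $a,b$ is a row of $D$, so $f$ acts on $D$ by exchanges.
In case~(iii), exchanges put all other rows in their new places and make $a,b$
neighbours. Then~(\ref{contract}) applies to the column $s_2$.

\emph{The isotopy in\/} (i). Pass to the flat model. At times in or near
$[a,b]$, nothing crosses the chord $s_1s_2$, which divides the page into two
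parts. By~(\ref{sides}), the picture is constant in the part adjacent to
$[s_2,s_1]$ during $[v,b]$, and in the other part during $[a,v]$. Reparametrize
time in the two parts independently, gradually delaying the period $[a,v)$ in
the first by $b-v$ and advancing the period $(v,b]$ in the second by $v-a$. The
band swept out by the chord shrinks, and at the last moment the convex hulls of
the leaves $a$ and $b$ join along it into the convex hull of the leaf $e$. We
arrive at the flat model of $(\widehat{D'},\widehat{\Pi'})$.
\end{proof}

\subsection{Patterns in tiled spheres and disks}\label{patterns}
If a tiled sphere or disk has $F$ tiles and $V^{\mathrm b}$ boundary vertices,
then it has $2F+V^{\mathrm b}/2$ edges, and $\sum k(v)=4F$. So Euler's formula
reads
\begin{equation}\label{euler}
\sum_{v\ \mathrm{interior}}(4-k(v))+\sum_{v\ \mathrm{boundary}}(2-k(v))=4\chi.
\end{equation}
Interior valences are even. Hence the positive terms come only from two-valent
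interior vertices and univalent boundary vertices. We call these vertices
\emph{small}.

\begin{lemma}\label{tube}
Suppose that a tiled sphere has no vertex of valence greater than four, and
contains a rectangle $I\times J$ for which both ends of $J$ are two-valent.
Then it has no row in the interior of $J$.
\end{lemma}

\begin{proof}
We prove this together with its transpose, by induction on the number of tiles.
For two tiles it is clear. Otherwise write the rectangle as
$P=[s_1,s_2]\times[a,v]$ and collapse $v$, taking $D$ empty.
By~(\ref{adjacent}) the columns $s_1,s_2$ were four-valent, so they become
two-valent. The row $e$ gets the valence of $b$, and the other valences do not
change. The second rectangle at $a$ survives, and its horizontal side is
$[s_2,s_1]$. By induction, $\Pi'$ has no column in $(s_2,s_1)$. Neither has
$\Pi$, whose columns are the same. But by~(T), the corners in a row between $a$
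and $v$ could only lie in such columns.
\end{proof}

In a tiled disk, the tiles at a small vertex $v$ form a disk bounded by a cycle
$a\,s_1\,b\,s_2$, where $s_1,s_2$ are the neighbours of $v$. If $v$ is on the
boundary, it is one of $a,b$. We call $v$ \emph{good} if $a$ or $b$ is an
interior vertex, or if one of the paths $a\,s_i\,b$ lies in the boundary.

\begin{lemma}\label{good}
Every tiled disk has a good small vertex.
\end{lemma}

\begin{proof}
By a \emph{cut} we mean a simple path of one or two edges that meets the
boundary exactly in its ends. Among all disks cut off by a cut, let $\Delta$ be
minimal under inclusion, and let $\gamma$ be its cut. If there are no cuts, let
$\Delta$ be the whole disk and $\gamma=\varnothing$.

Apply~(\ref{euler}) to $\Delta$. The total is $4$, and the at most three
vertices of $\gamma$ contribute at most $1$ each. So $\Delta$ has a small
vertex $v\notin\gamma$. All tiles at $v$ lie in $\Delta$, and $v$ is small in
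the whole disk. If $v$ is not good, each of the paths $a\,s_1\,b$ and
$a\,s_2\,b$ contains a cut. These two cuts lie in $\Delta$, and one of them
differs from $\gamma$. The complement of $\Delta$ is on one side of that cut,
so the other side is a disk smaller than $\Delta$, a contradiction.
\end{proof}

\subsection{Simplifying the tiling}\label{simplify}
\begin{proof}[Proof of Proposition~\ref{unknot}]
Suppose first that $D$ bounds a tiled disk. We use induction on the number of
tiles. Take a good small vertex $v$, say a row. If both paths $a\,s_i\,b$ lie
in the boundary, $D$ is trivial. If not, and $v$ is interior, we collapse it by
Lemma~\ref{collapse}(ii) or~(iii).

Let $v$ be a boundary vertex, with its only rectangle $I\times[a,v]$ below it,
say. Add the rectangle $I^c\times[v,v+\varepsilon]$. For small $\varepsilon$ we
get a tiled disk whose boundary is $D$ with the row $v$ shifted by
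$\varepsilon$. Now $v$ is interior and still good, and we collapse it. One tile
has been added and two removed, which completes the induction.

By Lemma~\ref{twist}(ii), the proposition is now proved whenever
$|\mu(D)|\leqslant c(D)$. The quantity $c-|\mu|$ equals $2$ for the trivial
diagram. By Lemma~\ref{twist}(i), exchanges preserve it and stabilizations do
not decrease it. So for diagrams of the unknot
\begin{equation}\label{gap}
c(D)-|\mu(D)|\geqslant0\quad\text{implies}\quad c(D)-|\mu(D)|\geqslant2.
\end{equation}
Suppose that $c(D)-|\mu(D)|<0$ for some diagram of the unknot. Stabilize it
repeatedly, each time lowering $|\mu|$. Then $c-|\mu|$ grows in steps of $2$,
and its first non-negative value is $0$ or $1$. This contradicts~(\ref{gap}).
Hence $|\mu(D)|\leqslant c(D)$ always holds.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{split} and~\ref{comp}]
Consider the diagrams obtained from $D$ by exchanges, together with the tiled
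spheres transverse to them that are splitting or, respectively, factorizing
with summands $L_1,L_2$. Such pairs exist by Lemma~\ref{exist}. Take one with
the fewest tiles, and denote it by $(D,\Pi)$. We claim that $\Pi$ has two
tiles.

Suppose that it has more. By~(\ref{euler}) there are at least four two-valent
vertices. By minimality and Lemma~\ref{collapse}(i), each belongs to a
punctured tile. For a splitting sphere this is already absurd. A factorizing
sphere has at most two punctured tiles, and by~(\ref{adjacent}) each has at
most two two-valent vertices. So there are exactly two punctured tiles, each
punctured once. Each has two opposite two-valent vertices, and these four
vertices are distinct. By~(\ref{euler}), all other vertices are four-valent.

After a transposition if necessary, one punctured rectangle is
$R=I\times[u,w]$ with $u,w$ two-valent. Let $y$ be the row of its puncture.
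Replace $R$ by the three rectangles
$$I\times[u,y-\varepsilon],\qquad I^c\times[y-\varepsilon,y+\varepsilon],\qquad
I\times[y+\varepsilon,w].$$
By Lemma~\ref{tube}, $\Pi$ has no row in $(u,w)$. So the middle rectangle
contains no old corner. Also, an old rectangle containing a new corner would
contain a whole vertical side of $R$, and by~(T) would be $R$ itself. Thus (T)
still holds. The puncture has moved to the other point of $D$ in the row $y$,
which lies in the middle rectangle. The flat model has not changed at all.

Now the tiles at $u$ and $w$ have no punctures. Since $R$ was the only tile
containing both $u$ and $w$, the collapse of $u$ leaves $w$ two-valent, with
unpunctured tiles. Collapse $u$ and then $w$. We have added two tiles and
removed four, contrary to minimality.

Hence $\Pi=\{I\times J,\ I^c\times J^c\}$. In the flat model, the sphere meets
every page in the chord joining the ends $s_1,s_2$ of $I$. Its intersections
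with the link correspond to the rows of $D$ that have one point over $I$ and
one over $I^c$. Cut the torus along the column $s_1$. The vertical line $s_2$
then splits the planar diagram or, respectively, meets it twice. In the second
case, close up each tangle along the two chords from the punctures to $s_2$.
This shows that the two parts of the diagram, each closed up by a column at
$s_2$, present $L_1$ and $L_2$.
\end{proof}

\subsection{The complete decomposition}\label{complete}
\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $c(D)$, and prove in addition that no destabilization is
needed if the link is non-trivial and non-split. For a prime non-split link
there is nothing to do, and the unknot is covered by Proposition~\ref{unknot}.

If the link is split, Proposition~\ref{split} makes $D$ a distant union of
diagrams $D_1$ and $D_2$. The rows of $D_2$ commute with those of $D_1$, so
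exchanges pack $D_2$ into a small square. Exchanges also carry this square past
any line of $D_1$, so it obstructs no move of $D_1$. Decompose $D_1$ by
induction, and put the square at the corner of the resulting planar diagram.
Then do the same with the r\^oles of $D_1$ and $D_2$ reversed.

If the link is non-split and composite, apply Proposition~\ref{comp} to a
factorizing sphere with $L_2$ prime. Let $D_1$ be the resulting diagram of
$L_1$, and let $(m,t)$, $(m,t')$ be the points of its closing column. The
diagram $D$ is obtained from $D_1$ by replacing the column $m$ with a bundle of
at least two adjacent columns, and adding rows that join these columns to each
other. The added rows commute with all rows of $D_1$ other than $t,t'$, so we
can gather them close to $t$. Now $D$ looks like $D_1$ with a tangle for $L_2$
inserted in a small square around $(m,t)$.

Every exchange of $D_1$ is imitated by exchanges of $D$, in which the bundle
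moves as the column $m$ and the gathered rows move with the row $t$. Since
$c(D_1)<c(D)$ and $L_1$ is non-trivial and non-split, exchanges decompose
$D_1$. After that, the small square presents $D$ as the connected sum of a
decomposed diagram and a diagram of the prime link $L_2$.
\end{proof}

\section{Applications}
There are finitely many diagrams of a given complexity, up to sliding lines.
So, as in~\cite{dyn}, a finite search through exchanges and destabilizations
solves the decomposition problem. Two other known results can be read off from
the proof.

Let $\alpha(L)$ be the least complexity of a diagram of $L$. The two diagrams
in Proposition~\ref{comp} have total complexity $c(D)+2$. This gives the hard
half of Cromwell's additivity formula~\cite{crom,dyn}.

\begin{coro}
For non-split links, $\alpha(L_1\#L_2)\geqslant\alpha(L_1)+\alpha(L_2)-2$.
\end{coro}

The end of the proof of Proposition~\ref{unknot} gives the following.

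\begin{coro}
Every diagram $D$ of the unknot satisfies $|\mu(D)|\leqslant c(D)-2$.
\end{coro}

\begin{rem}
The upper and lower writhes of~\cite{dyn} are $(\mu(D)\pm c(D))/2$. So the last
corollary is the writhe test for knottedness from that paper. In contact terms,
it says that a Legendrian unknot has negative Thurston--Bennequin number.
\end{rem}

\end{document}
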